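\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fin}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tri}{\vartriangleleft}
\newcommand{\cut}[2]{\mathrel{({#1}\bullet{#2})}}
\newcommand{\ncut}[2]{\mathrel{({#1}\diamond{#2})}}

\title[A Short Proof of Vickers Duality for Subbases]{Minimal and Tight: A Short Proof of Vickers Duality for Subbases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Bice--Kubi\'s duality between cover relations and subbases of stably locally compact spaces. The key fact is that a minimal set meeting all the consequences of a given set is tight. We also show that the categorical form of the duality fails as printed, owing to an empty family in the definition of composition, and that it holds for all partial continuous maps once this family is excluded.
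\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}

Stone's dualities \cite{Sto36,Sto38} describe a space by a lattice of its open sets. Bice and Kubi\'s \cite{BK} showed that a stably locally compact space needs no lattice operations for its description. An arbitrary subbasis will do, provided one records the relation
\[F\vdash G\qquad\Leftrightarrow\qquad\bigcap F\Subset\bigcup G\]
between its finite subsets, where $\Subset$ is compact containment. Building on Vickers' entailment systems \cite{Vic04}, they axiomatised these as \emph{cover relations}. Their duality has three parts.
\begin{enumerate}
\item Every cover relation has the above form on its spectrum of tight subsets, which is stably locally compact \cite[Theorem 3.7]{BK}.
\item Every subbasis of a stably locally compact space gives a cover relation whose spectrum is the original space \cite[Theorems 3.13 and 3.15]{BK}.
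\item This extends to a duality of categories, with partial continuous maps as the morphisms between spaces \cite[Theorem 4.11]{BK}.
\end{enumerate}

The difficulty lies in producing enough tight subsets. The proof in \cite{BK} first develops a calculus of cut rules. It then builds a round set by interpolation and K\"onig's lemma, and enlarges this to a tight set by a prime filter theorem. Stability of the spectrum comes from a separate ultrafilter argument.

All of this can be bypassed. Call $Q$ a \emph{selection} for $F$ if $Q$ meets every $G$ with $F\vdash G$. A few lines show that \emph{minimal selections are tight} (Theorem \ref{Minimal}). So the tight selections for $F$ form a set $K_F$ whose subbasic covers are exactly those prescribed by $\vdash$. When it lies in the spectrum, $K_F$ is therefore compact by Alexander's lemma. Local compactness, stability and the representation of $\vdash$ can all be read off from these sets. The morphisms are then handled by one formula (Proposition \ref{Formula}), which even makes it unnecessary to check that composition is associative.

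We prove (1) and (2) as they stand in Theorems \ref{Representation} and \ref{Recovery} and Corollary \ref{Objects}. Part (3) is false with the printed definition of composition, as Remark \ref{Counterexample} shows, and one finite family in that definition has to be non-empty. With this correction we prove (3) in Theorem \ref{Duality}, for the same objects, maps, functors and natural isomorphisms. We do not revisit the further results of \cite{BK} on stabilisations, proper maps or Karoubi morphisms.

\subsection*{Related Work}

Entailment relations go back to Scott \cite{Sco74}, and cut-composition to Jung, Kegelmann and Moshier \cite{JKM99}. It is known that relations of this kind correspond to closed relations between spaces, compatibly with composition \cite{JKM01,Vic04}; see in particular \cite[Theorem 5.9]{KMJ23}. Proposition \ref{Cut} is an elementary case of that correspondence, and is also a form of the `cut for sets' of Shoesmith and Smiley \cite{SS78}. Pairing each basic open set with a compact set is an idea of Jung and S\"underhauf \cite{JS96}.

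There is also a frame theoretic route to the spectrum, through the presentations of Vickers \cite{Vic04} and Kawai \cite{Kaw20} or through \cite[Theorem 3.10]{BK}. One constructs a continuous frame and then needs Hofmann--Lawson duality \cite{HL78} to supply its points. More recently, Abbadini, Bezhanishvili and Carai \cite{ABC23} and Kurz, Moshier and Jung \cite{KMJ26} have obtained dualities for compact Hausdorff and compact ordered spaces by splitting idempotent relations, and Marqu\`es \cite{Mar26} has organised many dualities for stably continuous posets. These works concern lattices and posets rather than subbases. Our proof uses no auxiliary lattice, quotient space or earlier duality.

The closest precursor of Theorem \ref{Minimal} is \cite[Theorem 3.4]{BK}, which makes the same extremal choice but starts from a round set. What is new here is that roundness can be dropped, and that the sets $K_F$ then do the remaining work. The sobriety argument is standard (compare \cite{Bic21}), the recovery argument is essentially that of \cite{BK}, and Proposition \ref{Formula} condenses several computations from the proof of \cite[Theorem 4.4]{BK}.

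\section{Preliminaries}

We write $\Fin S$ for the set of finite subsets of $S$. Throughout, $E,F,G,H$ are finite sets and $\mathcal F,\mathcal G$ are finite families of finite sets. For ${\sqsubset}\subseteq\Fin S\times\Fin R$, put
\[F\sqsubset_{1\exists}G\qquad\Leftrightarrow\qquad\exists g\in G\ (F\sqsubset\{g\}).\]
The relation $\sqsubset$ is \emph{monotone} if $F'\supseteq F\sqsubset G\subseteq G'$ implies $F'\sqsubset G'$. Then $\sqsubset_{1\exists}$ is monotone and contained in $\sqsubset$. For monotone $\sqsubset$ and arbitrary $P\subseteq S$ and $Q\subseteq R$, we write $P\sqsubset Q$ if $F\sqsubset G$ for some $F\subseteq P$ and $G\subseteq Q$, and we set
\[P^\sqsubset=\{r\in R:P\sqsubset\{r\}\}.\]
Monotonicity allows finitely many witnesses to be merged, which we do without comment. For instance, $G\subseteq P^\sqsubset$ implies $G\subseteq F^\sqsubset$ for a single $F\subseteq P$.

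For open sets $U$ and $V$ of a space $X$, $U\Subset V$ means that each open cover of $V$ has a finite subfamily covering $U$. This certainly holds if some compact set lies between $U$ and $V$. As in \cite{BK}, $X$ is \emph{stably locally compact} if it is
\begin{itemize}
\item \emph{core compact}: each open $V$ is the union of the open sets $U\Subset V$;
\item \emph{core coherent}: $U\Subset V$ and $U\Subset W$ imply $U\Subset V\cap W$;
\item \emph{sober}: each (non-empty) irreducible closed set is the closure of a unique point.
\end{itemize}

A \emph{subbasis} is a family $(X_s)_{s\in S}$ of open sets that covers $X$ and generates its topology. It is convenient to allow repetitions. We write
\[X_F=\bigcap_{s\in F}X_s,\qquad X^Q=\bigcup_{s\in Q}X_s,\qquad S_x=\{s\in S:x\in X_s\},\]
where $X_\emptyset=X$. If $X$ is core compact then, for open sets $U$, $V$ and $V_i$,
\begin{gather}
\label{Approx}V=\bigcup\{X_F:X_F\Subset V\},\\
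\label{Finite}U\Subset\bigcup_{i\in I}V_i\quad\Rightarrow\quad U\Subset\bigcup_{i\in J}V_i\ \text{ for some finite }J\subseteq I.
\end{gather}
The first holds because the $X_F$ form a basis. For the second, cover $U$ by finitely many open sets, each compactly contained in some $V_i$.

The only results we quote are Zorn's lemma, the compactness of $\{0,1\}^S$ and Alexander's lemma, which says that a set is compact if each of its covers by members of a fixed subbasis has a finite subcover (see \cite{Kel55}).

\section{Cover Relations}

\subsection{Composition}

Write $\mathcal F\bowtie\mathcal G$ if every set that meets all members of $\mathcal F$ contains a member of $\mathcal G$. As $\mathcal F$ is finite, it is equivalent to test only finite sets, as is done in \cite{BK}.

\begin{dfn}
The \emph{cut-composition} of ${\sqsubset}\subseteq\Fin S\times\Fin R$ and ${\tri}\subseteq\Fin R\times\Fin Q$ is defined by declaring $F\cut{\sqsubset}{\tri}H$ when there are $\mathcal F\bowtie\mathcal G$ with
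\[\forall E\in\mathcal F\ (F\sqsubset E)\qquad\text{and}\qquad\forall G\in\mathcal G\ (G\tri H).\]
We write $\diamond$ in place of $\bullet$ when we also require $\mathcal F\neq\emptyset$.
\end{dfn}

Since $\emptyset\bowtie\mathcal G$ just says that $\emptyset\in\mathcal G$, the two operations are related by
\begin{equation}\label{Empty}
F\cut{\sqsubset}{\tri}H\qquad\Leftrightarrow\qquad F\ncut{\sqsubset}{\tri}H\quad\text{or}\quad\emptyset\tri H.
\end{equation}

\begin{prp}\label{Cut}
For monotone relations $\vdash$ and $\tri$ on $\Fin S$ and any $P,Q\subseteq S$,
\[P\cut{\vdash}{\tri}Q\qquad\Leftrightarrow\qquad\forall M\subseteq S\ (P\vdash S\setminus M\ \text{ or }\ M\tri Q).\]
\end{prp}

\begin{proof}
Identify the power set of $S$ with $\{0,1\}^S$ and consider the open sets
\[\{M:M\cap E=\emptyset\}\ \text{ for }P\vdash E,\qquad\{M:G\subseteq M\}\ \text{ for }G\tri Q.\]
The right side says that these cover $\{0,1\}^S$. The left side says that finitely many of them do. By compactness, the two are equivalent.
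\end{proof}

\subsection{Strong Idempotents}

The following definitions are those of \cite[\S2]{BK}.

\begin{dfn}
A monotone relation $\vdash$ on $\Fin S$ is a \emph{strong idempotent} if
\[{\vdash}\ =\ {\vdash}\bullet{\vdash}\ =\ {\vdash}\bullet{\vdash_{1\exists}}.\]
Call $H$ \emph{bounded} if $H\vdash S$, and define
\[F\Vdash G\qquad\Leftrightarrow\qquad\text{every bounded $H$ with $F\subseteq H^\vdash$ satisfies $H\vdash G$}.\]
A \emph{cover relation} is a strong idempotent that also satisfies
\[\tag{Auxiliarity}\label{Aux}F\Vdash H\quad\text{and}\quad\forall h\in H\ (F\cup\{h\}\vdash G)\qquad\Rightarrow\qquad F\vdash G.\]
\end{dfn}

Given monotone $\vdash$ and $P,Q\subseteq S$, we call $Q$ a \emph{selection} for $P$, written $P\to Q$, if $Q$ meets every $G$ with $P\vdash G$. In other words,
\[\tag{Selection}P\to Q\qquad\Leftrightarrow\qquad P\nvdash S\setminus Q.\]
Note that $P\to Q$ implies $P^\vdash\subseteq Q$, and that it remains true when $P$ is made smaller.

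\begin{cor}
If $\vdash$ is a strong idempotent then, for all $P,Q\subseteq S$,
\begin{align}
\label{Interpolate}P\to Q\qquad&\Rightarrow\qquad\exists M\ (P\to M\to Q),\\
\label{Shrink}P\to Q\qquad&\Rightarrow\qquad P\to Q^\vdash.
\end{align}
\end{cor}

\begin{proof}
For \eqref{Interpolate}, apply Proposition \ref{Cut} to ${\vdash}={\vdash}\bullet{\vdash}$ and the pair $P$, $S\setminus Q$. For \eqref{Shrink}, apply it to ${\vdash}={\vdash}\bullet{\vdash_{1\exists}}$ and the pair $P$, $S\setminus Q^\vdash$, noting that $M=Q$ satisfies neither $P\vdash S\setminus M$ nor $M\vdash_{1\exists}S\setminus Q^\vdash$.
\end{proof}

\subsection{Compact Covers}

Let $X$ and $Y$ be stably locally compact, with subbases indexed by $S$ and $R$. By a \emph{partial map} $\phi$ from $X$ to $Y$ we mean a continuous map to $Y$ from an open subset of $X$. It induces a monotone relation ${\sqsubset_\phi}\subseteq\Fin S\times\Fin R$,
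\[F\sqsubset_\phi G\qquad\Leftrightarrow\qquad X_F\Subset\phi^{-1}[Y^G].\]
In particular, the identity map induces the \emph{compact cover relation}
\[F\vdash_XG\qquad\Leftrightarrow\qquad X_F\Subset X^G.\]

\begin{prp}\label{Formula}
For any partial map $\phi$ from $X$ to $Y$ and any ${\tri}\subseteq\Fin R\times\Fin Q$,
\[F\ncut{\sqsubset_\phi}{\tri}H\qquad\Leftrightarrow\qquad X_F\Subset\phi^{-1}\Big[\bigcup_{G\tri H}Y_G\Big].\]
\end{prp}

\begin{proof}
Suppose $\mathcal F\bowtie\mathcal G$ witnesses the left side. As $\mathcal F\neq\emptyset$, core coherence gives $X_F\Subset\phi^{-1}[\bigcap_{E\in\mathcal F}Y^E]$. If $y$ lies in this intersection then $R_y$ meets every member of $\mathcal F$, so $y\in Y_G$ for some $G\in\mathcal G$. The right side follows.

Conversely, assume the right side. By \eqref{Finite}, it still holds with the union taken over a finite family $\mathcal G$ of sets $G\tri H$. As $Y=Y^R$, \eqref{Finite} also gives some $E_0$ with $F\sqsubset_\phi E_0$. Let $\mathcal F$ consist of $E_0$ and all $E\subseteq\bigcup\mathcal G$ that meet every member of $\mathcal G$. Each such $E$ has $\bigcup_{G\in\mathcal G}Y_G\subseteq Y^E$ and hence $F\sqsubset_\phi E$. Finally $\mathcal F\bowtie\mathcal G$, because a set $M$ containing no member of $\mathcal G$ misses $(\bigcup\mathcal G)\setminus M\in\mathcal F$.
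\end{proof}

\begin{cor}\label{Compose}
For partial maps $\phi$ from $X$ to $Y$ and $\psi$ from $Y$ to $Z$,
\[{\sqsubset_{\psi\circ\phi}}\ =\ {\sqsubset_\phi}\diamond{\sqsubset_\psi}\ =\ {\sqsubset_\phi}\diamond{(\sqsubset_\psi)_{1\exists}}.\]
Moreover, $\vdash_X$ is a strong idempotent.
\end{cor}

\begin{proof}
Whether $\tri$ is $\sqsubset_\psi$ or $(\sqsubset_\psi)_{1\exists}$, \eqref{Approx} gives $\bigcup_{G\tri H}Y_G=\psi^{-1}[Z^H]$, so the equations follow from Proposition \ref{Formula}. When $\phi=\psi=\id_X$, we may replace $\diamond$ by $\bullet$ in them, since the extra pairs in \eqref{Empty} already belong to $\vdash_X$.
\end{proof}

\section{Topological Representation}

\subsection{Tight Subsets}

\begin{dfn}
Given monotone $\vdash$ on $\Fin S$, a set $T\subseteq S$ is \emph{tight} if, for all $G$,
\[\tag{Tight}T\vdash G\qquad\Leftrightarrow\qquad T\cap G\neq\emptyset.\]
\end{dfn}

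The two implications here say that $T\to T$ and $T\subseteq T^\vdash$, respectively.

\begin{thm}\label{Minimal}
If $\vdash$ is a strong idempotent then every selection for $P$ contains a minimal one, and every minimal selection for $P$ is tight.
\end{thm}

\begin{proof}
If each set in a chain meets a given finite set then so does their intersection. The first claim thus follows from Zorn's lemma.

Now let $T$ be minimal with $P\to T$. Using \eqref{Interpolate} twice, take $M$ and $N$ with
\[P\to M\to T\qquad\text{and}\qquad M\to N\to T.\]
Then $M^\vdash\subseteq T\cap N$, while $P\to M^\vdash$ by \eqref{Shrink}. Minimality gives $T=M^\vdash\subseteq N$, so $N\to T$ yields $T\to T$. In particular $T^\vdash\subseteq T$. As $P\to T^\vdash$ by \eqref{Shrink}, minimality also gives $T=T^\vdash$.
\end{proof}

\subsection{The Spectrum}

Fix a strong idempotent $\vdash$ on $\Fin S$. Its \emph{spectrum} $\T$ is the space of non-empty tight sets with subbasis $\T_s=\{T\in\T:s\in T\}$, for $s\in S$. The sets $\T_F$ and $\T^Q$ are defined as for any subbasis, so $\T=\T_\emptyset=\T^S$. Also let
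\[K_F=\{T\subseteq S:T\text{ is tight and }F\to T\}.\]
This may have the empty set as an element, so it need not lie in $\T$.

\begin{prp}\label{K}
For all $F,G\in\Fin S$ and $Q\subseteq S$, the following hold.
\begin{enumerate}
\item\label{K1} $F\vdash Q$ if and only if $K_F\subseteq\T^Q$.
\item\label{K2} $\T_F\subseteq K_F$ and $K_{F\cup G}\subseteq K_F\cap K_G$.
\item\label{K3} If $K_F\subseteq\T$ then $K_F$ is compact.
\item\label{K4} Each open $V\subseteq\T$ is the union of the sets $\T_H$ with $K_H\subseteq V$.
\end{enumerate}
\end{prp}

\begin{proof}\
\begin{enumerate}
\item If $F\vdash Q$ then every selection for $F$ meets $Q$. Otherwise $F\to S\setminus Q$, and Theorem \ref{Minimal} gives some $T\in K_F$ disjoint from $Q$.
\item If $F\subseteq T\to T$ then $F\to T$. Likewise, $F\cup G\to T$ implies $F\to T$ and $G\to T$.
\item By \eqref{K1}, $K_F\subseteq\T^Q$ implies $K_F\subseteq\T^G$ for some finite $G\subseteq Q$. Now apply Alexander's lemma.
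\item Given $T\in V$, take non-empty $F\subseteq T$ with $\T_F\subseteq V$. As $T\subseteq T^\vdash$, some $H\subseteq T$ has $F\subseteq H^\vdash$. Then $T\in\T_H\subseteq K_H\subseteq\T_F$, by \eqref{K2} and \eqref{K1}.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{Representation}
The spectrum of a strong idempotent $\vdash$ is stably locally compact and satisfies
\begin{align}
\label{Inclusion}F\Vdash G\qquad&\Leftrightarrow\qquad\T_F\subseteq\T^G,\\
\label{WayBelow}F\vdash G\qquad&\Rightarrow\qquad\T_F\Subset\T^G.
\end{align}
The converse of \eqref{WayBelow} holds for all $F$ and $G$ precisely when $\vdash$ is a cover relation.
\end{thm}

\begin{proof}
The labels \eqref{K1}--\eqref{K4} refer to Proposition \ref{K}. By \eqref{K2} and \eqref{K3}, $K_H\subseteq V$ implies $\T_H\Subset V$ for any open $V$. Together with \eqref{K4}, this shows that $\T$ is core compact. Together with \eqref{K1}, it proves \eqref{WayBelow}.

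For core coherence, let $U\Subset V$ and $U\Subset W$. By \eqref{K4}, $U$ is covered by finitely many $\T_F$ with $K_F\subseteq V$, and also by finitely many $\T_G$ with $K_G\subseteq W$. By \eqref{K2} and \eqref{K3}, the union of the corresponding $K_{F\cup G}$ is a compact set between $U$ and $V\cap W$.

For sobriety, let $C\subseteq\T$ be closed and irreducible, and put $T=\bigcup C$. By irreducibility, $\T_F$ meets $C$ if and only if $F\subseteq T$. Hence $T\vdash G$ if and only if $T'\vdash G$ for some $T'\in C$, which happens if and only if $T$ meets $G$. So $T\in\T$ and $C=\mathrm{cl}\{T\}$. This point is unique because $\T$ is $T_0$.

Next, \eqref{K1} shows that $H$ is bounded with $F\subseteq H^\vdash$ exactly when $K_H\subseteq\T_F$. Thus $F\Vdash G$ says that every $K_H$ contained in $\T_F$ is contained in $\T^G$. These $K_H$ cover $\T_F$, by \eqref{K2} and \eqref{K4}, which proves \eqref{Inclusion}.

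The hypotheses of \eqref{Aux} now imply $\T_F=\bigcup_{h\in H}\T_{F\cup\{h\}}\Subset\T^G$. So if the converse of \eqref{WayBelow} holds then $\vdash$ is a cover relation.

Finally, let $\vdash$ be a cover relation and suppose $\T_F\Subset\T^G$ but $F\nvdash G$. By \eqref{K4} and \eqref{K1}, $\T_F$ is covered by sets $\T_{E_1},\ldots,\T_{E_n}$ with each $E_i\vdash G$. Within the finite set $A=F\cup E_1\cup\dots\cup E_n$, take a maximal $F'\supseteq F$ with $F'\nvdash G$, and put $H=A\setminus F'$. No $E_i$ is contained in $F'$, so each $E_i$ meets $H$. Thus $\T_{F'}\subseteq\T_F\subseteq\T^H$, i.e.\ $F'\Vdash H$. But maximality gives $F'\cup\{h\}\vdash G$ for all $h\in H$, contradicting \eqref{Aux}.
\end{proof}

\subsection{Recovery}

\begin{thm}\label{Recovery}
For any subbasis $(X_s)_{s\in S}$ of a stably locally compact space $X$, the relation $\vdash_X$ is a cover relation, and $x\mapsto S_x$ is a homeomorphism from $X$ onto its spectrum taking each $X_s$ to $\T_s$.
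\end{thm}

\begin{proof}
By \eqref{Approx}, $S_x\vdash_XG$ if and only if $x\in X^G$. So each $S_x$ is tight, and it is non-empty as $X=X^S$.

Conversely, let $T\in\T$ and $C=X\setminus X^{S\setminus T}$. We claim that $X_F$ meets $C$ if and only if $F\subseteq T$. `Only if' is clear. For `if', we may enlarge $F\subseteq T$ to make it non-empty. Take $H\subseteq T$ with $F\subseteq H^{\vdash_X}$, so that $X_H\Subset X_F$ by core coherence. If $X_F$ missed $C$ then \eqref{Finite} would give $H\vdash_XS\setminus T$, contrary to $T\to T$. This proves the claim. It follows that $C$ is irreducible, so $C=\mathrm{cl}\{x\}$ for some $x$, and the claim for singletons says that $S_x=T$.

As $X$ is $T_0$, $x\mapsto S_x$ is thus a bijection. It takes $X_s$ to $\T_s$ and is therefore a homeomorphism. Hence the strong idempotent $\vdash_X$ satisfies the converse of \eqref{WayBelow}, which makes it a cover relation.
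\end{proof}

A cover relation is \emph{antisymmetric} if $\{s\}\Vdash\{t\}\Vdash\{s\}$ implies $s=t$. By \eqref{Inclusion}, this says that the sets $\T_s$ are distinct. The last two theorems thus give the duality at the level of objects.

\begin{cor}\label{Objects}
Up to isomorphism, $(\T_s)_{s\in S}$ and $\vdash_X$ are mutually inverse constructions between cover relations and subbases of stably locally compact spaces. Antisymmetric cover relations correspond to subbases without repetitions.
\end{cor}

\section{Categorical Duality}

\subsection{The Categories}

The objects of $\mathbf{SSub}$ are pairs $(S,X)$, where $X$ is stably locally compact and $S$ is a set of open sets forming a subbasis (indexed by itself). Its morphisms are the partial maps. The objects of $\mathbf{Cov}$ are pairs $(S,\vdash)$, where $\vdash$ is a cover relation on $\Fin S$.

\begin{dfn}\label{Morphism}
A \emph{cover morphism} from $(R,\vDash)$ to $(S,\vdash)$ is any ${\sqsubset}\subseteq\Fin S\times\Fin R$ with
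\[{\sqsubset}\ =\ {\sqsubset}\diamond{\vDash}\ =\ {\vdash}\diamond{\sqsubset_{1\exists}}.\]
Cover morphisms are composed by $\diamond$.
\end{dfn}

Every cover morphism is monotone, on the left because $\vdash$ is and on the right because $\vDash$ is. That $\mathbf{Cov}$ is a category will be part of Theorem \ref{Duality}.

\begin{rmk}\label{Counterexample}
In \cite{BK}, morphisms are defined and composed using $\bullet$ instead of $\diamond$. With that definition, no duality with $\mathbf{SSub}$ can exist. Let $\vdash$ come from the one-point space, so $S=\{s\}$ and $F\vdash G$ means $s\in G$. Let $\vDash$ come from the empty space, so $R=\emptyset$ and $\emptyset\vDash\emptyset$. Suppose that
\[{\sqsubset}\ =\ {\sqsubset}\bullet{\vDash}\ =\ {\vdash}\bullet{\sqsubset_{1\exists}}.\]
By \eqref{Empty}, the first equation gives $\emptyset\sqsubset\emptyset$. Nothing is $\sqsubset_{1\exists}$-related to $\emptyset$, so the second gives $\mathcal F\bowtie\emptyset$ with $s\in E$ for all $E\in\mathcal F$. This is impossible, since $S$ meets every member of $\mathcal F$. So there is no morphism from $\vDash$ to $\vdash$, whereas every hom-set of $\mathbf{SSub}$ contains the empty map.

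The problem is not confined to the empty space. If $\phi$ is the constant map from the discrete space $\mathbb N$ to the one-point space above, then ${\sqsubset_\phi}={\sqsubset_\phi}\bullet{\vdash}$ would give $\emptyset\sqsubset_\phi\{s\}$, i.e.\ $\mathbb N$ would be compact. The gap is in the proof of \cite[Theorem 4.4]{BK}, where core coherence is applied to a possibly empty intersection. The correction is forced, in the sense that the composite of $\sqsubset_\phi$ and $\sqsubset_\psi$ has to be $\sqsubset_{\psi\circ\phi}$, which is ${\sqsubset_\phi}\diamond{\sqsubset_\psi}$ by Corollary \ref{Compose}.
\end{rmk}

\subsection{The Functors}

\begin{thm}\label{Bijection}
Let $X$ and $Y$ be stably locally compact, with subbases indexed by $S$ and $R$. Then $\phi\mapsto{\sqsubset_\phi}$ is a bijection from the partial maps from $X$ to $Y$ onto the cover morphisms from $(R,\vdash_Y)$ to $(S,\vdash_X)$. Moreover, for all $x\in X$,
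\begin{equation}\label{Points}
(S_x)^{\sqsubset_\phi}=\begin{cases}R_{\phi(x)}&\text{if }x\in\mathrm{dom}(\phi),\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

\begin{proof}
Composing $\phi$ with identity maps in Corollary \ref{Compose} shows that $\sqsubset_\phi$ is a cover morphism. By \eqref{Approx}, $S_x\sqsubset_\phi\{r\}$ if and only if $x\in\phi^{-1}[Y_r]$, which is \eqref{Points}. The sets $R_y$ are distinct and non-empty, so $\sqsubset_\phi$ determines $\phi$.

Now take any cover morphism $\sqsubset$ and consider the open sets
\[O_r=\bigcup_{E\sqsubset\{r\}}X_E=\{x\in X:r\in(S_x)^\sqsubset\}.\]
As ${\sqsubset}={\vdash_X}\diamond{\sqsubset_{1\exists}}$, Proposition \ref{Formula} for $\id_X$ gives
\begin{equation}\label{Opens}
F\sqsubset G\qquad\Leftrightarrow\qquad X_F\Subset\bigcup_{g\in G}O_g.
\end{equation}
Fix $x$ such that $T=(S_x)^\sqsubset$ is non-empty. We claim that, for all $G$,
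\[T\cap G\neq\emptyset\quad\Leftrightarrow\quad S_x\sqsubset G\quad\Leftrightarrow\quad S_x\ncut{\sqsubset}{\vdash_Y}G\quad\Leftrightarrow\quad T\vdash_YG.\]
The first equivalence follows from \eqref{Opens} and \eqref{Approx}, and the second from Definition \ref{Morphism}. If $\mathcal F\bowtie\mathcal G$ witnesses the third statement then, by the first equivalence, $T$ meets every member of $\mathcal F$. So $T$ contains a member of $\mathcal G$, whence $T\vdash_YG$. Conversely, if $T\vdash_YG$ then $H\vdash_YG$ for some non-empty $H\subseteq T$, and $\{\{h\}:h\in H\}\bowtie\{H\}$ is a witness.

Thus $T$ is tight, so $T=R_y$ for a unique $y\in Y$, by Theorem \ref{Recovery}. Put $\phi(x)=y$. Then $\phi^{-1}[Y_r]=O_r$ for all $r\in R$. Hence $\phi$ is continuous on the open set $\bigcup_{r\in R}O_r$, and \eqref{Opens} says that ${\sqsubset}={\sqsubset_\phi}$.
\end{proof}

The contravariant functors of \cite{BK} are given by
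\begin{align*}
\Ab(S,X)&=(S,\vdash_X),&\Ab(\phi)&={\sqsubset_\phi},\\
\Sp(S,\vdash)&=(\{\T_s:s\in S\},\T),&\Sp(\sqsubset)&=\phi_\sqsubset,
\end{align*}
where $\phi_\sqsubset(T)=T^\sqsubset$, defined for those $T\in\T$ with $T^\sqsubset\neq\emptyset$.

\subsection{The Natural Isomorphisms}

Again following \cite{BK}, for $(S,X)\in\mathbf{SSub}$ and $(S,\vdash)\in\mathbf{Cov}$ respectively, put
\[\lambda(x)=S_x\qquad\text{and}\qquad\{\T_f:f\in F\}\blacktriangleleft G\ \Leftrightarrow\ F\vdash G.\]

\begin{thm}\label{Duality}
$\mathbf{Cov}$ is a category, and $\Ab$ and $\Sp$ form a dual adjoint equivalence between $\mathbf{SSub}$ and $\mathbf{Cov}$, with natural isomorphisms $\lambda:1\to\Sp\Ab$ and ${\blacktriangleleft}:1\to\Ab\Sp$. The same holds for the full subcategory of antisymmetric cover relations.
\end{thm}

\begin{proof}
By Theorem \ref{Representation}, each cover relation is the compact cover relation of the subbasis $(\T_s)_{s\in S}$ of its spectrum, and here $S_T=T$ for every point $T$. So Theorem \ref{Bijection} says that ${\sqsubset}\mapsto\phi_\sqsubset$ and $\phi\mapsto{\sqsubset_\phi}$ are inverse bijections between cover morphisms and partial maps of spectra. These match cover relations with identity maps and, by Corollary \ref{Compose}, $\diamond$ with composition of maps. Hence $\mathbf{Cov}$ is a category and $\Sp$ is a functor. So is $\Ab$, by Theorem \ref{Recovery} and Corollary \ref{Compose}.

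Each $\lambda$ is a homeomorphism by Theorem \ref{Recovery}, and \eqref{Points} is the naturality equation $\phi_{\sqsubset_\phi}\circ\lambda=\lambda\circ\phi$.

Next, ${\blacktriangleleft}={\sqsubset_\iota}$, where $\iota$ is the identity map of $\T$, with its domain carrying the subbasis $\{\T_s:s\in S\}$ and its codomain the indexed subbasis $(\T_s)_{s\in S}$. By Corollary \ref{Compose}, $\blacktriangleleft$ is therefore invertible. It is natural because the same corollary identifies both ${\blacktriangleleft}\diamond{\sqsubset}$ and $\Ab\Sp(\sqsubset)\diamond{\blacktriangleleft}$ with the relation induced by $\phi_\sqsubset$.

The zigzag identity ${\sqsubset_\lambda}\diamond{\blacktriangleleft}={\vdash_X}$ also follows from Corollary \ref{Compose}, as $\lambda^{-1}[\T_s]=X_s$. The other one, $\phi_\blacktriangleleft\circ\lambda=\id_\T$, is \eqref{Points} for $\iota$. Finally, $\Ab$ takes values among the antisymmetric cover relations, by Corollary \ref{Objects}, so the duality restricts to them.
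\end{proof}

\begin{thebibliography}{KMJ26}

\bibitem[ABC23]{ABC23}
M.~Abbadini, G.~Bezhanishvili and L.~Carai.
A generalization of de Vries duality to closed relations between compact Hausdorff spaces.
\emph{Topology Appl.}, 337:108641, 2023.

\bibitem[Bic21]{Bic21}
T.~Bice.
Gr\"atzer-Hofmann-Lawson-Jung-S\"underhauf duality.
\emph{Algebra Universalis}, 82(2):35, 2021.

\bibitem[BK20]{BK}
T.~Bice and W.~Kubi\'s.
Lattice-free and point-free: Vickers duality for subbases of stably locally compact spaces.
arXiv:2006.05099, 2020. Numbering refers to the revised version.

\bibitem[HL78]{HL78}
K.~H.~Hofmann and J.~D.~Lawson.
The spectral theory of distributive continuous lattices.
\emph{Trans. Amer. Math. Soc.}, 246:285--310, 1978.

\bibitem[JKM99]{JKM99}
A.~Jung, M.~Kegelmann and M.~A.~Moshier.
Multilingual sequent calculus and coherent spaces.
\emph{Fund. Inform.}, 37(4):369--412, 1999.

\bibitem[JKM01]{JKM01}
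A.~Jung, M.~Kegelmann and M.~A.~Moshier.
Stably compact spaces and closed relations.
\emph{Electron. Notes Theor. Comput. Sci.}, 45:209--231, 2001.

\bibitem[JS96]{JS96}
A.~Jung and P.~S\"underhauf.
On the duality of compact vs.\ open.
\emph{Ann. New York Acad. Sci.}, 806:214--230, 1996.

\bibitem[Kaw20]{Kaw20}
T.~Kawai.
Presenting de Groot duality of stably compact spaces.
\emph{Theoret. Comput. Sci.}, 823:44--68, 2020.

\bibitem[Kel55]{Kel55}
J.~L.~Kelley.
\emph{General Topology}. Van Nostrand, 1955.

\bibitem[KMJ23]{KMJ23}
A.~Kurz, M.~A.~Moshier and A.~Jung.
Stone duality for relations.
In \emph{Samson Abramsky on Logic and Structure in Computer Science and Beyond}, pages 159--215. Springer, 2023. arXiv:1912.08418.

\bibitem[KMJ26]{KMJ26}
A.~Kurz, M.~A.~Moshier and A.~Jung.
From zero-dimensional to continuous dualities: a double-categorical account.
arXiv:2610.07695, 2026.

\bibitem[Mar26]{Mar26}
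J.~Marqu\`es.
Compact-open dualities for stably continuous posets.
arXiv:2608.03837, 2026.

\bibitem[Sco74]{Sco74}
D.~Scott.
Completeness and axiomatizability in many-valued logic.
In \emph{Proceedings of the Tarski Symposium}, pages 411--435. Amer. Math. Soc., 1974.

\bibitem[SS78]{SS78}
D.~J.~Shoesmith and T.~J.~Smiley.
\emph{Multiple-Conclusion Logic}. Cambridge University Press, 1978.

\bibitem[Sto36]{Sto36}
M.~H.~Stone.
The theory of representations for Boolean algebras.
\emph{Trans. Amer. Math. Soc.}, 40(1):37--111, 1936.

\bibitem[Sto38]{Sto38}
M.~H.~Stone.
Topological representations of distributive lattices and Brouwerian logics.
\emph{\v{C}asopis P\v{e}st. Mat. Fys.}, 67(1):1--25, 1938.

\bibitem[Vic04]{Vic04}
S.~Vickers.
Entailment systems for stably locally compact locales.
\emph{Theoret. Comput. Sci.}, 316(1--3):259--296, 2004.

\end{thebibliography}

\end{document}
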